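\documentclass[11pt]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,adjustbox,float,enumitem}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}[Definition]{Remark}
\newtheorem{Notation}[Definition]{Notation}
\newtheorem{Strategy}[Definition]{Strategy}
\theoremstyle{plain}
\newtheorem*{MainTheorem}{Main Theorem}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Lemma}[Definition]{Lemma}
\newtheorem{Corollary}[Definition]{Corollary}
\numberwithin{equation}{section}

\newcommand{\tX}{\widetilde X}
\newcommand{\tY}{\widetilde Y}
\newcommand{\tZ}{\widetilde Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\I}{\mathrm{I}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\III}{\mathrm{III}}
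\newcommand{\IV}{\mathrm{IV}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Bl}{Bl}
\renewcommand{\arraystretch}{1.25}

\begin{document}

\title[Rational (quasi-)elliptic surfaces with global vector fields]
{Rational (quasi-)elliptic surfaces with global vector fields in all characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We complete the classification of rational elliptic and quasi-elliptic surfaces with global vector fields by settling characteristic $2$, the case left open by Stadlmayr. There the non-Jacobian surfaces fall into nine families. For each family we give equations, the fibers, the connected automorphism scheme, and a complete isomorphism invariant. In every characteristic, we extend the classification to all smooth rational surfaces with nef anti-canonical class of degree $0$, whether or not they carry a genus-one fibration.
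\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A vector field on the projective plane survives the blow-up of a point only if it vanishes there, and none survives the blow-up of four general points. A rational surface of large Picard number therefore has global vector fields only if the blown-up points are in very special position. We study such surfaces under the assumption that the anti-canonical class $-K$ is nef, over an algebraically closed field $k$ of characteristic $p\geq0$.

If $K^2>0$, these are weak del Pezzo surfaces, and those with global vector fields were classified in all characteristics by Martin and Stadlmayr \cite{MS}. If $K^2=0$, we speak of \emph{Halphen surfaces}. The \emph{index} of a Halphen surface $\tZ$ is the least $m\geq1$ for which $|-mK_{\tZ}|$ has positive dimension, and is $\infty$ if there is no such $m$. The Halphen surfaces of finite index are the rational (quasi-)elliptic surfaces, and those of index $1$ are the Jacobian ones.

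The Jacobian case is equivalent to that of weak del Pezzo surfaces of degree $1$, so it is covered by \cite{MS}. Building on work of Dolgachev and Martin \cite{DM}, Stadlmayr \cite{St} classified the non-Jacobian rational (quasi-)elliptic surfaces with global vector fields for $p\neq2$. For $p=2$, there are thirteen types of weak del Pezzo surfaces of degree $1$ to start from, called $1A$, $1B$ and $1J$--$1T$ in \cite{MS}. The first two are treated in \cite[Subsections 4.2 and 4.3]{St}. The other eleven are deferred there to a sequel, since one first needs Weierstra{\ss} equations together with the group scheme actions that lift to the minimal resolution.

In this article we remove both the assumption $p\neq2$ and the assumption that a fibration exists. We also decide exactly when two of the resulting surfaces are isomorphic.

For $p=2$, consider the following sextics in $\PP(1,1,2,3)$, with coordinates $s,t,x,y$:
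\begin{equation}\label{eq:list}
\begin{aligned}
X_A(a)&\colon& y^2&=x^3+astx^2+s^2t^2x, && a\neq0,\\
X_J(r)&\colon& y^2+st^2y&=(x+r_1t^2)(x+r_2t^2)(x+r_3t^2), && r_1+r_2+r_3=0,\\
X_L(e)&\colon& y^2+sxy&=x^3+et^2x^2+t^4x,\\
X_M(c)&\colon& y^2+ct^3y&=x^3+st^3x,\\
X_N&\colon& y^2&=x(x+st)(x+t^2),\\
X_Q(a,b)&\colon& y^2+atxy&=x^3+stx^2+bt^4x, && b\neq0,\\
X_S(c)&\colon& y^2+ct^3y&=x^3+st^5.
\end{aligned}
\end{equation}
We write $\tZ(X,P)$ for the blow-up of the minimal resolution of $X$ in a smooth point $P$ of $X$. We put $Q=[0:0:1:1]$ and $P_*=[1:0:1:1]$. For $\zeta\neq0,1$, let $P_\zeta\in X_L(e)$ be the point with $t=0$ and $y/(y+sx)=\zeta$. Finally, let
\[
U=\left\{\begin{pmatrix}1&\beta&\gamma\\0&1&\beta^2\\0&0&1\end{pmatrix}\ :\ \beta^4=0\right\},
\]
a non-commutative extension of $\alpha_4$ by $\Ga$.

\begin{MainTheorem}
Let $\tZ$ be a Halphen surface of index $m\leq\infty$ over an algebraically closed field of arbitrary characteristic $p\geq 0$. Then $h^0(\tZ,T_{\tZ})\neq0$ precisely in the following cases.
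\begin{enumerate}[label=\textup{(\Alph*)}]
\item $m=1$, and either $p=2$ and $\tZ\cong\tZ(X,Q)$ with $X$ as in Table \ref{tab:jac}, or $p\neq2$ and $\tZ$ appears in \cite[Table 1]{St}.
\item $m>1$, $p=2$, and $\tZ\cong\tZ(X,P)$ with $(X,P)$ as in Table \ref{tab:two}.
\item $m>1$, $p\in\{3,5\}$, and $\tZ$ appears in Table \ref{tab:odd}.
\end{enumerate}
In Tables \ref{tab:two} and \ref{tab:odd}, two surfaces are isomorphic if and only if they belong to the same row and have the same invariant.
\end{MainTheorem}

\begin{table}[H]
\centering
\begin{adjustbox}{max width=\textwidth}
$\begin{array}{|c|c|c|c|c|c|c|c|}
\hline
\text{Type}&X&\text{Singularities}&\text{Fibration}&\text{Fibers}&\Aut^0_{\tZ}&h^0(T_{\tZ})&\text{Moduli}\\ \hline\hline
1A&X_A(a)&2D_4&\mathrm q&2\,\I_0^*&\Gm&1&1\text{-dim.}\\ \hline
1B&X_J(0,0,0)&E_6+A_2&\mathrm e&\IV^*+\IV&\Gm&1&\text{unique}\\ \hline
1J&X_J(r),\ r_1r_2r_3\neq0&E_6&\mathrm e&\IV^*+\II&\mu_2&1&1\text{-dim.}\\ \hline
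1K&X_J(0,1,1)&E_6+A_1&\mathrm e&\IV^*+\III&\mu_2&1&\text{unique}\\ \hline
1L&X_L(e),\ e\neq0&A_7&\mathrm e&\I_8+\II&\mu_2&1&1\text{-dim.}\\ \hline
1M&X_M(1)&E_7&\mathrm e&\III^*&\alpha_2&1&\text{unique}\\ \hline
1N&X_N&D_6+2A_1&\mathrm q&\I_2^*+2\,\III&\mu_2&1&\text{unique}\\ \hline
1O&X_L(0)&A_7+A_1&\mathrm e&\I_8+\III&\mu_2&1&\text{unique}\\ \hline
1P&X_M(0)&E_7+A_1&\mathrm q&\III^*+\III&\alpha_2\rtimes\Gm&2&\text{unique}\\ \hline
1Q&X_Q(1,b)&D_8&\mathrm e&\I_4^*&\Ga&1&1\text{-dim.}\\ \hline
1R&X_Q(0,1)&D_8&\mathrm q&\I_4^*&\Ga\rtimes\mu_4&2&\text{unique}\\ \hline
1S&X_S(1)&E_8&\mathrm e&\II^*&\Ga&1&\text{unique}\\ \hline
1T&X_S(0)&E_8&\mathrm q&\II^*&U\rtimes\Gm&3&\text{unique}\\ \hline
\end{array}$
\end{adjustbox}
\caption{Index $1$ in characteristic $2$.}\label{tab:jac}
\end{table}

\begin{table}[H]
\centering
\begin{adjustbox}{max width=\textwidth}
$\begin{array}{|c|c|c|c|c|c|c|c|c|}
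\hline
\text{No.}&X&P&m&F&\text{Other fibers}&\Aut^0_{\tZ}&h^0(T_{\tZ})&\text{Invariant}\\ \hline\hline
1_{\rm q}&X_A(a)&[1:1:0:0]&2&\II&\I_4^*&\mu_2&1&a\in k^\times\\ \hline
2_{\rm q}&X_L(e),\ e\neq0&[0:1:0:0]&2&\II&\III^*+\III&\mu_2&1&e\in k^\times\\ \hline
3_{\rm q}&X_L(0)&[0:1:0:0]&2&\III&\III^*&\mu_2&1&\text{unique}\\ \hline
4_{\rm q}&X_M(0)&[1:1:0:0]&2&\II&\II^*&\alpha_2\rtimes\mu_4&2&\text{unique}\\ \hline
5_{\rm e}&X_J(r)&P_*&2&\IV^*&4\,\I_1,\ \I_2+2\,\I_1\text{ or }\I_3+\I_1&\mu_2&1&\{r_i^2+r_i\}_{i=1,2,3}\\ \hline
6_{\rm e}&X_M(c),\ c\neq0,1&P_*&2&\III^*&\text{none}&\alpha_2&1&c^2+c\in k^\times\\ \hline
6_{\rm q}&X_M(0)&P_*&2&\III^*&\III&\alpha_2&1&\text{unique}\\ \hline
7_{\rm e}&X_S(c),\ c\neq0&P_*&2&\II^*&\text{none}&\Ga&1&c^5\in k^\times\\ \hline
7_{\rm q}&X_S(0)&P_*&2&\II^*&\text{none}&U&2&\text{unique}\\ \hline
8_{\rm e}&X_Q(a,b),\ a\neq0,1&P_*&2&\I_4^*&\text{none}&\Ga&1&(a^2+a,b)\in(k^\times)^2\\ \hline
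8_{\rm q}&X_Q(0,b)&P_*&2&\I_4^*&\text{none}&\Ga&1&b\in k^\times\\ \hline
9_{\rm e}&X_L(e)&P_\zeta&\text{odd}&\I_8&\II\text{ or }\III&\mu_2&1&(\zeta+\zeta^{-1},\ \rho^m+\rho^{-m})\\ \hline
9_\infty&X_L(e)&P_\zeta&\infty&\I_8&\text{no fibration}&\mu_2&1&(\zeta+\zeta^{-1},\ \rho^{\pm1}\zeta^{\ZZ})\\ \hline
\end{array}$
\end{adjustbox}
\caption{Index $m>1$ in characteristic $2$.}\label{tab:two}
\end{table}

\begin{table}[H]
\centering
\begin{adjustbox}{max width=\textwidth}
$\begin{array}{|c|c|c|c|c|c|c|}
\hline
\text{No.}&p&m&F&\text{Other reducible fibers}&\Aut^0_{\tZ}&\text{Invariant}\\ \hline\hline
1&3&3&\II&\II^*&\mu_3&\text{unique}\\ \hline
2&3&3&\III^*&\I_2&\mu_3&\text{unique}\\ \hline
3&5&5&\II^*&\text{none}&\mu_5&\text{unique}\\ \hline
4&3&3&\III^*&\text{none}&\mu_3&(r^3-r)^2\in k^\times\\ \hline
5&3&\text{prime to }3&\I_9&\text{none}&\mu_3&\zeta+\zeta^{-1}\\ \hline
5_\infty&3&\infty&\I_9&\text{no fibration}&\mu_3&\zeta+\zeta^{-1}\\ \hline
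6_{\rm e}&3&3&\II^*&\text{none}&\Ga&c^5\in k^\times\\ \hline
6_{\rm q}&3&3&\II^*&\text{none}&\Ga&\text{unique}\\ \hline
\end{array}$
\end{adjustbox}
\caption{Index $m>1$ in odd characteristic. The parameters $r$ and $c$ are defined in Section \ref{sec:odd}.}\label{tab:odd}
\end{table}

The letters e and q stand for elliptic and quasi-elliptic. Tables \ref{tab:jac} and \ref{tab:two} list all singular fibers of the elliptic surfaces and all reducible fibers of the quasi-elliptic ones; a coefficient counts fibers. For $m>1$, the curve $F$ is the unique anti-canonical divisor, so $mF$ is the multiple fiber if $m<\infty$. Wherever $\zeta\in k^\times$ occurs, its order is $m$, and $\rho^{\pm1}$ is defined by $\rho+\rho^{-1}=e^2$. In No.~$9_{\rm e}$, the second singular fiber has type $\III$ exactly when $\rho^m=1$. The invariant of No.~$5_{\rm e}$ is an arbitrary unordered triple with sum $0$, and the three fiber configurations occur when none, one, or all of its entries vanish.

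Some of the entries were known. The types, groups and numbers of moduli in part (A) are due to \cite{MS}; what we add are equations with their liftable actions. The rows of finite index in Table \ref{tab:odd} are those of \cite[Table 2]{St}, where Nos.~$4$ and $6_{\rm e}$ are described as $1$-dimensional families. In Table \ref{tab:two}, the family $1_{\rm q}$ and the single surface in No.~$5_{\rm e}$ with a fiber $\I_3$ were found in \cite{St}.

Together with \cite{MS}, the Main Theorem lists all smooth rational surfaces with nef anti-canonical class and global vector fields. The next two statements can be read off from the tables.

\begin{Corollary}
A rational (quasi-)elliptic surface of index $m>1$ with global vector fields exists if and only if either $m=p\in\{2,3,5\}$, or $p\in\{2,3\}$ and $p\nmid m$. Its multiple fiber is never a multiple of a smooth curve.
\end{Corollary}

\begin{Corollary}
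Every Halphen surface satisfies $h^0(\tZ,T_{\tZ})\leq3$, with equality only for the Jacobian surface $1T$ in characteristic $2$. A Halphen surface of index $m>1$ satisfies $h^0(\tZ,T_{\tZ})\leq2$, with equality only for the two surfaces $4_{\rm q}$ and $7_{\rm q}$ of Table \ref{tab:two}.
\end{Corollary}

As in \cite{St}, we contract a $(-1)$-curve and compute stabilizers on the resulting weak del Pezzo surface. Two further observations make characteristic $2$ tractable. First, all equations \eqref{eq:list} except the first are linear in $s$. They are thus pencils of plane cubics, and liftability can be checked in the plane. Second, the different contractions of one surface can be compared without drawing its negative curves. Either lattice theory singles out one or two $(-1)$-curves, or the parameters in \eqref{eq:list} are periods in the sense of Looijenga \cite{Loo} and Sakai \cite{Sak}, and changing the $(-1)$-curve translates them.

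Section \ref{sec:gen} recalls the background and sets up these tools. Section \ref{sec:eq} determines the equations and liftable actions, which gives part (A). Parts (B) and (C) are proved in Sections \ref{sec:two} and \ref{sec:odd}.

\section{Generalities: Halphen surfaces and automorphisms}\label{sec:gen}

\subsection{Halphen surfaces and weak del Pezzo surfaces of degree \texorpdfstring{$1$}{1}}

\begin{Definition}
A \emph{Halphen surface} is a smooth projective rational surface $\tZ$ such that $-K_{\tZ}$ is nef and $K_{\tZ}^2=0$. A \emph{rational (quasi-)elliptic surface} is a smooth projective rational surface with a relatively minimal genus-one fibration $f\colon\tZ\to\PP^1$.
\end{Definition}

Let $\tX$ be a weak del Pezzo surface of degree $1$. Its anti-canonical model $\pi\colon\tX\to X$ is a sextic
\[
y^2+a_1xy+a_3y=x^3+a_2x^2+a_4x+a_6,\qquad a_i\in k[s,t]_i,
\]
with at worst rational double points, and every such sextic arises in this way. An isomorphism between two of them is given by a linear change of $(s,t)$ together with
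\begin{equation}\label{eq:iso}
x\mapsto x+q,\qquad y\mapsto y+\ell x+h,
\end{equation}
where $\ell,q,h\in k[s,t]$ are forms of degrees $1,2,3$. The base point of $|-K_X|$ is $Q$, and $\tY=\Bl_Q\tX$ is a Jacobian rational (quasi-)elliptic surface. A curve $\{x=q,\ y=h\}\subset X$ is called an \emph{integral section}. Such curves correspond to the sections of $\tY$ disjoint from the zero section, and their strict transforms on $\tX$ are $(-1)$-curves.

\begin{Notation}
A \emph{center} is a point $P\in X\setminus\{Q\}$ at which the member $B\in|-K_X|$ through $P$ is smooth. We write $B^0$ for the smooth locus of $B$, an algebraic group with origin $Q$. On $\tZ(X,P)$, we denote the exceptional curve over $P$ by $E$ and the strict transform of $\pi^*B$ by $F$.
\end{Notation}

We have $F\cong\pi^*B$, and $R\pi_*\mathcal O_{\pi^*B}=\mathcal O_B$ because $X$ has rational singularities. Hence $P'\mapsto\mathcal O(P'-Q)$ is an isomorphism of algebraic groups
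\begin{equation}\label{eq:pic}
B^0\cong\Pic^0(B)\cong\Pic^0(F).
\end{equation}
It sends $P$ to $K_{\tZ}|_F$. If $B$ is the curve $\{t=0,\ y^2=x^3\}$, we identify $B^0$ with $\Ga$ by $sx/y$, so that $P_*$ becomes $1$. If $p=2$ and $B$ is $\{t=0,\ y^2+sxy=x^3\}$, we identify $B^0$ with $\Gm$ by $y/(y+sx)$.

\begin{Proposition}\label{prop:halphen}
\begin{enumerate}
\item The Halphen surfaces of index $1$ are the surfaces $\tY$, and $\tY$ determines $X$.
\item The Halphen surfaces of index $m>1$ are the surfaces $\tZ(X,P)$, where $P$ is a center of order $m$ in $B^0$. Every $(-1)$-curve on such a surface is the curve $E$ of a presentation of this form, and $|-K_{\tZ}|=\{F\}$.
\item The Halphen surfaces of index $m<\infty$ are the rational (quasi-)elliptic surfaces. The fibration is given by $|-mK_{\tZ}|$, and for $m>1$ its only multiple fiber is $mF$.
\end{enumerate}
\end{Proposition}

\begin{proof}
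For finite index, see \cite[Section 2]{CD}, \cite[Theorem 4.2]{DM} and \cite[Sections 2 and 3]{St}. We recall why (2) does not need a fibration. Contracting any $(-1)$-curve on a Halphen surface gives a weak del Pezzo surface $\tX$ of degree $1$. Since $-K_{\tZ}$ is nef, the image point lies on no $(-2)$-curve and is not a singular point of an irreducible anti-canonical curve. So it is $Q$ or a center. Conversely, for a center $P$, the divisor $F$ is the only member of $|-K_{\tZ}|$. It has degree $0$ on each of its components, so it is nef. A non-trivial element of $\Pic^0(F)$ has no cohomology. Thus the sequences $0\to\mathcal O((j-1)F)\to\mathcal O(jF)\to\mathcal O_F(jF)\to0$ show that the index is the order of $P$.
\end{proof}

\subsection{Fibers}\label{sub:fibers}
We use the following standard facts; see \cite[Chapter 4]{CDL}. On a rational (quasi-)elliptic surface, the $(-2)$-curves are the components of the reducible fibers. If these fibers have $n_1,n_2,\dots$ components, then $\sum(n_i-1)\leq8$, with equality in the quasi-elliptic case. For $p=2$, a non-multiple fiber of a quasi-elliptic fibration has type $\II$, $\III$, $\I_{2n}^*$, $\III^*$ or $\II^*$. The Jacobian of a rational elliptic surface is again rational, and it has the same Kodaira--N\'eron types \cite[Theorem 6.6]{LLR}.

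The fibers of $\tY$, equivalently the singularities of $X$, are computed by Tate's algorithm \cite{Tat}; see \cite{Ito} for the quasi-elliptic case. For $p=2$, the surface $\tY$ is quasi-elliptic if and only if $a_1=a_3=0$, and a singular fiber is additive if and only if $a_1$ vanishes there.

\subsection{Automorphism schemes and blow-ups}
The Lie algebra of the connected automorphism scheme $\Aut^0_V$ of a proper variety $V$ is $H^0(V,T_V)$. Part (1) of the next lemma is Blanchard's Lemma \cite[Theorem 7.2.1]{Bri}; for (2), see \cite[Lemma 2.11]{MS}.

\begin{Lemma}\label{lem:blanchard}
\begin{enumerate}
\item If $g\colon V\to W$ is a morphism of proper varieties with $g_*\mathcal O_V=\mathcal O_W$, then the action of $\Aut^0_V$ descends to $W$. If $g$ is birational, then $\Aut_V^0\to\Aut_W^0$ is a closed immersion.
\item If $g$ is the blow-up of a smooth surface in a point $P$, then $\Aut^0_V$ is the identity component of the stabilizer subgroup scheme of $P$ in $\Aut^0_W$.
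\end{enumerate}
\end{Lemma}

\begin{Lemma}\label{lem:base}
Let $D\neq0$ be a vector field on a rational (quasi-)elliptic surface $f\colon\tZ\to\PP^1$, and let $\overline D$ be the induced vector field on $\PP^1$.
\begin{enumerate}
\item The fiber over a point where $\overline D$ does not vanish is smooth.
\item Assume $\overline D=0$. If $D$ vanishes along a horizontal curve, or if $f$ is Jacobian, then $f$ is quasi-elliptic.
\end{enumerate}
\end{Lemma}

\begin{proof}
In (1), the differential of $f$ is surjective along the fiber. In (2), $D$ restricts to a non-zero vector field on the generic fiber, and on a smooth curve of genus one such a field has no zeros. A section has negative self-intersection, so $D$ is tangent to it and hence vanishes along it.
\end{proof}

The following lifting criterion is in the spirit of the computations in $\mathrm{PGL}_3$ in \cite{MS}. Fixed points are always meant in the scheme-theoretic sense.

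\begin{Lemma}\label{lem:lift}
Assume that the equation of $X$ on the chart $t=1$ has the form $W(x,y)+sV(x,y)=0$. Let $H$ be a connected group scheme of affine transformations of the $(x,y)$-plane. Assume that $H$ preserves the span of $W$ and $V$, fixes every $k$-point of $\{W=V=0\}$, and fixes the point at infinity of the $y$-axis. Then the induced birational action on $\tX$ is regular, so $H\subseteq\Aut^0_{\tX}$.
\end{Lemma}

\begin{proof}
The generic member of the pencil of plane cubics $W+sV=0$ is the generic fiber of $\tY$, and $H$ fixes all base points in $\PP^2$. These are rational points of a regular curve, hence smooth points of the generic member. So the base ideal at such a point is $(u,v^n)$ in suitable local coordinates. By Lemma \ref{lem:blanchard}, $H$ lifts to the blow-up of this point, where the base ideal is $(u/v,v^{n-1})$. If $n>1$, the new base scheme meets the exceptional curve in one reduced point. Both subschemes are $H$-stable, so this point is fixed. By induction, $H$ lifts to the blow-up of all nine base points. This is a relatively minimal fibration, hence equal to $\tY$, and the action descends to $\tX$.
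\end{proof}

\subsection{Changing the \texorpdfstring{$(-1)$}{(-1)}-curve}
Let $\tZ$ be a Halphen surface and $K=K_{\tZ}$. The lattice $\Lambda=K^\perp/\ZZ K$ is the negative definite lattice $E_8$. A class $D\in\Pic(\tZ)$ is \emph{exceptional} if $D^2=D.K=-1$. The next lemma is well known, compare \cite{Har}.

\begin{Lemma}\label{lem:exc}
\begin{enumerate}
\item If $D.K=-1$, then $D+\ZZ K$ contains exactly one exceptional class. In particular, if the $(-2)$-curves span $\Lambda\otimes\mathbb Q$, then a $(-1)$-curve is determined by its intersection numbers with them.
\item An exceptional class that is non-negative on all $(-2)$-curves is the class of a $(-1)$-curve. Any exceptional class reaches such a class after finitely many reflections, each in a $(-2)$-curve on which the current class is negative.
\end{enumerate}
\end{Lemma}

\begin{proof}
Part (1) holds because $D^2$ is odd and $(D+nK)^2=D^2-2n$. By Riemann--Roch, an exceptional class is effective. Write it as $D=C+N$, where $C$ is irreducible with $C.K=-1$ and all components of $N$ lie in $K^\perp$. Each of these components is a $(-2)$-curve or has class in $\ZZ_{>0}(-K)$. If $D$ is non-negative on the $(-2)$-curves, then $D.N\geq0$. Since $C^2\geq-1$, the equality $-1=D.N+C.N+C^2$ gives $C^2=-1$ and $D.N=C.N=0$. Then $N^2=0$, so $N\in\ZZ K$, and $C.N=0$ forces $N=0$. Finally, each of the reflections in (2) lowers the degree of the effective class with respect to an ample divisor.
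\end{proof}

Now let $\tZ=\tZ(X,P)$ for a center $P$. Let $M_E\subset\Pic(\tZ)$ be the orthogonal complement of $E$ and the components of $F$. Restriction of line bundles defines the \emph{period map} $\chi_E\colon M_E\to\Pic^0(F)$. We compute it with \eqref{eq:pic} and two rules.
\begin{itemize}
\item A $(-2)$-curve on $\tX$ not contained in $\pi^*B$ is a root of $M_E$ with trivial period.
\item If an integral section $S$ meets $B$ in a point $P'\in B^0$, then $S+K_{\tX}$ is a root of $M_E$ with period $P'$.
\end{itemize}
The translations in the next lemma are familiar from the theory of Painlev\'e equations \cite{Sak}.

\begin{Lemma}\label{lem:period}
As $E'$ runs through the $(-1)$-curves of $\tZ$, the pairs $(M_{E'},\chi_{E'})$ are, up to isometry, exactly the pairs $(M_E,\ \chi_E+\phi\cdot K|_F)$ with $\phi\in\Hom(M_E,\ZZ)$.
\end{Lemma}

\begin{proof}
Let $L$ be the orthogonal complement of the components of $F$, and let $\chi\colon L\to\Pic^0(F)$ be the restriction. For an exceptional class $D$, put $M_D=L\cap D^\perp$, so that $L=M_D\oplus\ZZ K$. The map $v\mapsto v+(v.D)K$ is an isometry $M_E\to M_D$. It pulls $\chi$ back to $\chi_E+\phi\cdot K|_F$, where $\phi(v)=v.D$. This proves one inclusion.

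Conversely, $M_E$ is primitive in the unimodular lattice $\langle E,K\rangle^\perp$. So every $\phi$ is the intersection with some $u\in\langle E,K\rangle^\perp$, and hence with the exceptional class $D\in E+u+\ZZ K$. A $(-2)$-curve is either a component of $F$, and then orthogonal to $L$, or disjoint from $F$, and then in the kernel of $\chi$. Reflections in $(-2)$-curves therefore preserve $L$ and $\chi$. By Lemma \ref{lem:exc}, they carry $D$ to a $(-1)$-curve.
\end{proof}

When we apply this lemma, the two presentations $(X,P)$ and $(X',P')$ identify $\Pic^0(F)$ with both $B^0$ and $B'^0$. The resulting isomorphism $B^0\to B'^0$ sends $P$ to $P'$. If both centers are $P_*$, it is therefore the identity of $\Ga$.

\section{Equations and liftable actions: proof of Main Theorem (A)}\label{sec:eq}

Since $\Aut^0_{\tX}$ fixes $Q$, we have $\Aut^0_{\tY}=\Aut^0_{\tX}$. For $p\neq2$, part (A) is \cite[Main Theorem (A)]{St}. So let $p=2$.

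We use the following result of Martin and Stadlmayr \cite[Main Theorem and Table 6]{MS}. \emph{A weak del Pezzo surface of degree $1$ with global vector fields in characteristic $2$ belongs to one of thirteen types, whose singularities and connected automorphism schemes are those in Table \ref{tab:jac}. Each type other than $1A$, $1J$, $1L$ and $1Q$ consists of a single surface.}

Up to coordinate changes, the equations of the surfaces with eight $(-2)$-curves are those of Lang \cite{Lan} and Ito \cite{Ito}.

\begin{Proposition}\label{prop:eq}
For $p=2$, the anti-canonical models of the weak del Pezzo surfaces of degree $1$ with global vector fields are exactly the sextics \eqref{eq:list}. Their types are as in Table \ref{tab:jac}, and $\Aut^0_{\tX}$ acts on the chart $t=1$ as in Table \ref{tab:act}.
\end{Proposition}

\begin{table}[H]
\centering
\begin{adjustbox}{max width=\textwidth}
$\begin{array}{|c|c|c|c|c|}
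\hline
X&\text{Singularity at }O&\text{Image of }(s,x,y)&\text{Conditions}&n\\ \hline\hline
X_A(a)&D_4&(\lambda^2s,\ \lambda^2x,\ \lambda^3y)&\text{none}&1\\ \hline
X_J(r)&E_6&(\lambda^3s,\ \lambda^2x,\ \lambda^3y)&\lambda^2=1\text{ if }r\neq(0,0,0)&2\\ \hline
X_L(e)&A_7&(\lambda s,\ \lambda^2x,\ \lambda^3y)&\lambda^2=1&0\\ \hline
X_M(c)&E_7&(\lambda^4(s+c\beta),\ \lambda^2x,\ \lambda^3(y+\beta x))&\beta^2=0;\ \lambda=1\text{ if }c\neq0&3\\ \hline
X_N&D_6&(\lambda^2s,\ \lambda^2x,\ \lambda^3y)&\lambda^2=1&1\\ \hline
X_Q(a,b)&D_8&(\lambda^2(s+\beta^2+a\beta),\ \lambda^2x,\ \lambda^3(y+\beta x))&\lambda^4=1;\ \lambda=1\text{ if }a\neq0&1\\ \hline
X_S(c)&E_8&(\lambda^6(s+\gamma^2+c\gamma),\ \lambda^2(x+\beta^2),\ \lambda^3(y+\beta x+\gamma))&\beta^4=0;\ (\lambda,\beta)=(1,0)\text{ if }c\neq0&5\\ \hline
\end{array}$
\end{adjustbox}
\caption{Liftable actions for $p=2$. Here $O=[1:0:0:0]$, the parameter $\lambda$ is invertible, and $\lambda^{n+1}$ is the factor in front of $s$.}\label{tab:act}
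\end{table}

\begin{proof}
\emph{Step 1: singularities.} The only singular point of the curve $\{t=0\}$ is $O$. Tate's algorithm applies to \eqref{eq:list} without any change of coordinates and gives the second column of Table \ref{tab:act}; for $X_L(e)$, the discriminant is $s^4t^8$. By the Jacobian criterion, the singular points $(s,x,y)$ on the chart $t=1$ are the following:
\begin{itemize}
\item on $X_A(a)$, a point $D_4$ at $(0,0,0)$;
\item on $X_J(r)$, a point $A_{j-1}$ at $(0,r_i,0)$ if the value $r_i$ occurs $j\geq2$ times;
\item on $X_L(0)$, a point $A_1$ at $(0,1,0)$, and on $X_M(0)$, a point $A_1$ at $(0,0,0)$;
\item on $X_N$, two points $A_1$ at $(0,0,0)$ and $(1,1,0)$.
\end{itemize}
So all the sextics are anti-canonical models. The discriminants of $X_J$, $X_M$, $X_Q$ and $X_S$ are $s^4t^8$, $c^4t^{12}$, $a^4b^2t^{12}$ and $c^4t^{12}$, which gives the fibers in Table \ref{tab:jac}.

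\emph{Step 2: actions.} Let $H$ be the group scheme in Table \ref{tab:act}. Substitution shows that it preserves the equation. For $X_A(a)$, the group $H$ is smooth and so lifts to $\tX$. The other six equations have the form $W+sV$, with $V$ equal to $y$, $xy$, $x$, $x(x+1)$, $x^2$ and $1$, respectively. The $k$-points of $\{W=V=0\}$ lie on $y=0$ for $X_J$, $X_L$ and $X_N$, and the only such point for $X_J(0,0,0)$ is the origin. They are $(0,0)$ and $(0,c)$ for $X_M(c)$, and $(0,0)$ for $X_Q$; for $X_S$ there are none. All these points are fixed, so $H\subseteq\Aut^0_{\tX}$ by Lemma \ref{lem:lift}.

Hence $\tX$ belongs to one of the thirteen types. The singularities determine the type unless they are $D_8$ or $E_8$. For $X_Q(0,b)$ and $X_S(0)$, the group $H$ does not embed into $\Ga$, so these quasi-elliptic surfaces are the unique surfaces $1R$ and $1T$. The other $X_Q(a,b)$ and $X_S(c)$ are elliptic, and so have types $1Q$ and $1S$. In every case, $H$ and $\Aut^0_{\tX}$ are isomorphic as schemes. A surjective endomorphism of a Noetherian ring is injective, so $H=\Aut^0_{\tX}$.

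It remains to show that \eqref{eq:list} contains all surfaces of types $1A$, $1Q$, $1J$ and $1L$.

\emph{Step 3: types $1A$ and $1Q$.} The Mordell--Weil group of $\tY$ is $E_8/2D_4\cong(\ZZ/2\ZZ)^2$, where $2D_4=D_4\oplus D_4$, or $E_8/D_8\cong\ZZ/2\ZZ$. By the height formula \cite{SS,Ito}, each non-zero section is integral and passes through all singular points of $X$. Moving any one of them to $x=y=0$ gives $a_3=a_6=0$. This section contains a singular point of $X$ exactly over the zeros of $a_4$, and a simple zero gives a point $A_1$.

For type $1A$, place the singular points over $st=0$. Then $a_1=0$, and after rescaling $a_4=s^2t^2$. A substitution $y\mapsto y+\ell x$ gives $a_2=ast$, and $a\neq0$ since $X$ is normal. For type $1Q$, place the singular point over $t=0$. Then $a_1=at$ and $a_4=bt^4$ with $b\neq0$, and a substitution $y\mapsto y+\ell x$ makes $a_2$ divisible by $t$. Since the equation is minimal, $t^2\nmid a_2$, so we may take $a_2/t$ as the coordinate $s$.

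\emph{Step 4: types $1J$ and $1L$.} There are fewer than eight $(-2)$-curves on $\tX$, so $\tY$ is elliptic. The action of $\mu_2$ gives the anti-canonical ring an additional grading by weights in $\ZZ/2\ZZ$, and we choose $s,t,x,y$ homogeneous. The equation contains $y^2$ and $x^3$, so both the equation and $x$ have weight $0$. Adding the degree to all weights does not change the action on $X$, so we may assume that $y$, and hence every $a_i$, has weight $0$. If $s$ and $t$ both had weight $0$, the action would be trivial. If both had weight $1$, we would get $a_1=a_3=0$. So we may assume that $s$ has weight $0$ and $t$ has weight $1$. Then $a_i\in k[s,t^2]$, and all singular fibers lie over $st=0$ by Lemma \ref{lem:base}.

For type $1L$, the form $a_1$ does not vanish at the fiber $\I_8$. So this fiber lies over $t=0$, and we may take $a_1=s$. Substitutions $x\mapsto x+a_3/s$ and $y\mapsto y+sq$ with $q\in k[s,t^2]$ give $a_3=0$ and $a_4=bt^4$. The discriminant $s^4(s^2a_6+b^2t^8)$ is divisible by $t^8$, so $a_6=0$ and $b\neq0$. After rescaling $t$ and substituting $y\mapsto y+\gamma sx$, we obtain $X_L(e)$.

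For type $1J$, the fiber $\IV^*$ contributes $8$ to the degree of the discriminant, since $p\neq3$. So there is one more singular fiber. It is irreducible and contributes $4$, hence it is additive too. Thus $a_1=0$ and the discriminant is $a_3^4$. We may therefore take $a_3=st^2$, with the fiber $\IV^*$ over $t=0$. After $x\mapsto x+a_2$ and a substitution $(x,y)\mapsto(x+\gamma^2s^2,\ y+\gamma sx+\delta s^3+\delta'st^2)$, we have
\[
a_2=0,\qquad a_4=\alpha s^2t^2+\alpha't^4,\qquad a_6=\beta^2s^4t^2+\beta't^6.
\]
Replacing $y$ by $y+\beta s^2t$ shows that the cubic polynomial in Tate's algorithm at $t=0$ is $T^3+\alpha T+\beta$. For type $\IV^*$ it has a triple root, so $\alpha=\beta=0$ and we obtain $X_J(r)$.
\end{proof}

This proves part (A) of the Main Theorem.

\section{Strategy and proof of Main Theorem (B)}\label{sec:two}

In this section $p=2$. Following \cite{St}, but without requiring finite order, we call a center \emph{admissible} if its stabilizer in $\Aut^0_{\tX}$ has non-trivial identity component.

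\begin{Strategy}
By Propositions \ref{prop:halphen} and \ref{prop:eq} and Lemma \ref{lem:blanchard}, the surfaces to be classified are the $\tZ(X,P)$ with $X$ in \eqref{eq:list} and $P$ admissible. Moreover, \emph{every} $(-1)$-curve on such a surface gives a presentation of this kind. We first find the admissible centers and sort them by the type of $F$, which depends only on $\tZ$. For each type, we then compare the presentations using Lemmas \ref{lem:exc} and \ref{lem:period}, and determine the fibers.
\end{Strategy}

\subsection{Admissible centers}

\begin{Proposition}\label{prop:on}
Up to isomorphism, the pairs $(X,P)$ with an admissible center on $\{t=0\}$ are the following.
\[
\begin{array}{c|ccccc}
(X,P)&(X_J(r),P_*)&(X_M(c),P_*)&(X_S(c),P_*)&(X_Q(a,b),P_*)&(X_L(e),P_\zeta)\\ \hline
F&\IV^*&\III^*&\II^*&\I_4^*&\I_8\\
\Aut^0_{\tZ}&\mu_2&\alpha_2&\Ga,\text{ or }U\text{ if }c=0&\Ga&\mu_2
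\end{array}
\]
The index is $2$ in the first four cases and the order of $\zeta$ in the last.
\end{Proposition}

\begin{proof}
Homogenizing the formulas of Table \ref{tab:act} shows that $\Aut^0_{\tX}$ acts on $\{t=0\}$ by
\[
[s:0:x:y]\mapsto[\lambda^{n+1}s:0:\lambda^2x:\lambda^3y]=[\lambda^ns:0:x:y].
\]
At a center we have $sxy\neq0$, so the stabilizer is $\{\lambda^n=1\}$. It is trivial for $X_A$ and $X_N$, and otherwise it has the stated identity component. The substitutions $(s,t)\mapsto(\sigma^{-n}s,\sigma t)$ preserve each of the families $X_J$, $X_M$, $X_S$ and $X_Q$, and one of them moves $P$ to $P_*$.
\end{proof}

\begin{Proposition}\label{prop:off}
Let $P$ be an admissible center with $t\neq0$. Then $\tZ(X,P)$ is quasi-elliptic of index $2$, and $F$ has type $\II$ or $\III$. The curves over $O$ lie in a non-multiple fiber $\Phi$ of type $\II^*$, $\I_4^*$ or $\III^*$.
\end{Proposition}

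\begin{proof}
We work on the chart $t=1$. For $X_M(c)$, $X_Q(a,b)$ and $X_S(c)$ with $a,c\neq0$, the action on $s$ shows that all stabilizers are \'etale. If $\Aut^0_{\tX}\subseteq\Gm$, then a center is admissible if and only if it is fixed by $\mu_2$. This leaves three possibilities:
\begin{enumerate}[label=(\alph*)]
\item $X$ is $X_A(a)$ or $X_N$, and $y(P)=0$;
\item $X$ is $X_J(r)$ or $X_L(e)$, and $P=(0,x_0,0)$, where $x_0$ is a simple root of the right-hand side of the equation;
\item $X$ is $X_M(0)$, $X_Q(0,b)$ or $X_S(0)$.
\end{enumerate}
In each case $B$ is cuspidal, and $X$ has at worst a point $A_1$ on $B$. So $m=2$, and $F$ has type $\II$ or $\III$. Since $O\notin B$, the fiber $\Phi$ is not multiple. The fibration is given by a pencil in $|\mathcal O_X(2)|$ that contains $2B$ and does not have $Q$ as a base point. So it is given by a function $\tau=(x+q(s))/(s-s(P))^2$.

In cases (a) and (c), the function field of $\tZ$ is purely inseparable over $k(s,x)=k(s,\tau)$, so the fibration is quasi-elliptic. In case (b), the function $x+x_0$ vanishes to order $2$ at $P$, and $\tau=(x+x_0)/s^2$. This function is $\mu_2$-invariant, and $\mu_2$ fixes the horizontal curve $\{t=0\}$ pointwise. So the fibration is quasi-elliptic by Lemma \ref{lem:base}.

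By Subsection \ref{sub:fibers}, it now suffices to show that $\Phi$ has at least eight components. In case (c), it properly contains a configuration $E_7$, $D_8$ or $E_8$. In the other cases, we use that an integral section through $P$ becomes a $(-2)$-curve on $\tZ$. In case (a), $P$ lies on one of the three integral sections in $\{y=0\}$. Each of them joins $O$ to another singular point, so $\Phi$ has at least $4+4+1$ or $6+1+1$ components. On $X_J(r)$, the two sections with $x=x_0t^2$ and $y\in\{0,st^2\}$ join $P$ to $O$, which gives $6+2$ components. On $X_L(e)$, the member $\{x=x_0t^2\}$ of the pencil consists of the sections with $y\in\{0,x_0st^2\}$. So in this last case,
\begin{equation}\label{eq:count}
\Phi\text{ has exactly eight components if }x_0=0,\text{ and nine if }x_0\neq0.
\end{equation}
This completes the proof.
\end{proof}

\subsection{Cases \texorpdfstring{$\II$ and $\III$}{II and III}}\label{sub:small}
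We label the components of a curve of type $\I_4^*$ as $R_0,\dots,R_8$. Here $R_2,\dots,R_6$ is the chain of double components, $R_0$ and $R_1$ meet $R_2$, and $R_7$ and $R_8$ meet $R_6$. The curves $R_1,\dots,R_8$ span a lattice $D_8$, and both inclusions in $D_8\subset\Lambda\subset D_8^\vee$ have index $2$. Let $\omega_1,\dots,\omega_8\in D_8^\vee$ be the dual basis. The linear forms on $D_8$ given by the classes $D$ with $D.K=-1$ make up one coset of $\Lambda$ in $D_8^\vee$, which we call $\Omega$.

\begin{Proposition}\label{prop:small}
The surfaces of Proposition \ref{prop:off} are exactly Nos.~$1_{\rm q}$--$4_{\rm q}$ of Table \ref{tab:two}, with the fibers, groups and invariants given there.
\end{Proposition}

\begin{proof}
By Proposition \ref{prop:on}, every presentation of such a surface $\tZ$ has its center outside $\{t=0\}$, so it falls under (a), (b) or (c) above. We choose a presentation according to the type of $\Phi$.

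\emph{$\Phi$ has type $\II^*$.} The components of multiplicity greater than $1$ span a unimodular lattice $E_8$. So there is an exceptional class orthogonal to them. It has degree $2$ on the remaining component, hence it is a $(-1)$-curve by Lemma \ref{lem:exc}. The corresponding $X$ has a point $E_8$, so it is $X_S(0)$. The centers of $X_S(0)$ on the chart $t=1$ are the points with $x\neq0$, and by Table \ref{tab:act} they form a single orbit. Thus $\tZ$ is unique.

This surface is realized by $X_M(0)$ and $P=[1:1:0:0]$. Indeed, the stabilizer of this center is $\{\beta^2=0,\ \lambda^4=1\}=\alpha_2\rtimes\mu_4$. The section $x=y=0$ contains $P$ and joins the points $E_7$ and $A_1$, so $\Phi$ has type $\II^*$. This is No.~$4_{\rm q}$.

\emph{$\Phi$ has type $\I_4^*$.} The vector $\omega_4-\omega_3$ has square $-1$, so it does not lie in the even lattice $\Lambda$. Hence $\Omega$ contains $\omega_3$ or $\omega_4$. By Lemma \ref{lem:exc}, there is a $(-1)$-curve that meets $\Phi$ only in $R_3$, or only in $R_4$. In the first case, its contraction has singularities $A_3+D_5$, which do not occur in Table \ref{tab:jac}. So the second case holds, and $X$ has type $1A$. The center lies on a section of order $2$. By Step 3 of the proof of Proposition \ref{prop:eq}, we may assume that $X=X_A(a)$ and that this section is $x=y=0$. Using the action of $\Gm$, we move $P$ to $[1:1:0:0]$, whose stabilizer is $\mu_2$.

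Conversely, for each such pair the fiber $\Phi$ contains $2D_4$. So it has type $\I_4^*$, and $E$ is the unique $(-1)$-curve that meets the middle component. An isomorphism between the surfaces with parameters $a$ and $a'$ therefore comes from an isomorphism of pairs. This preserves $\{st=0\}$ and the section $x=y=0$. In \eqref{eq:iso} we thus have $q=h=0$, and $st\mapsto\nu st$ for some $\nu\in k^\times$. Comparing $a_4$ gives $\nu=1$. Comparing $a_2$ gives $(a+a')st=\ell^2$, so $a=a'$. This is No.~$1_{\rm q}$.

\emph{$\Phi$ has type $\III^*$.} There is exactly one more reducible fiber, and it has two components. Let $R$ be the double component that forms the short arm of $\Phi$. The lattice $E_7$ spanned by $\Phi$ is primitive in $\Lambda$, so $\Lambda\to E_7^\vee$ is surjective. Hence some exceptional class has degree $1$ on $R$ and degree $0$ on the rest of $\Phi$. After reflections in the components of the other reducible fiber, it becomes a $(-1)$-curve. Its contraction has singularities $A_7$ or $A_7+A_1$, so $X=X_L(e)$, and $P=[0:1:0:0]$ by \eqref{eq:count}.

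Conversely, \eqref{eq:count} shows that each of these pairs has $\Phi$ of type $\III^*$, and the stabilizer is $\mu_2$. For $e=0$, the curve $F$ has type $\III$, and we obtain No.~$3_{\rm q}$. For $e\neq0$, it has type $\II$, so the second reducible fiber is non-multiple and has type $\III$. Since $X_L(e)$ has no point $A_1$, the curve $E$ meets both components of this fiber, each once. By Lemma \ref{lem:exc}(1), this property and $E.R=1$ characterize $E$. So $\tZ$ determines $X_L(e)$.

Finally, an isomorphism $X_L(e)\cong X_L(e')$ preserves both singular fibers and the unique section of order $2$, which is $x=y=0$. So it rescales $s$ and $t$, and $q=h=0$. Comparing $a_1$ and $a_4$ shows that it fixes $s$ and $t$. Comparing $a_2$ gives $\ell^2+s\ell=(e+e')t^2$. The coefficient of $st$ shows $\ell\in ks$, so $e=e'$. This is No.~$2_{\rm q}$.
\end{proof}

\subsection{Case \texorpdfstring{$\IV^*$}{IV*}}
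For this case and the next two, we need a model of the fibration. Let $X$ be $X_J(r)$, $X_M(c)$ or $X_S(c)$, and let $P=P_*$. On the chart $s=1$, the functions $t$ and $y+1$ are local coordinates at $P$, and $x+1$ vanishes to order $2$. We substitute
\[
x=s^2+\tau t^2,\qquad y=s^3+tw.
\]
Then $\tau$ gives the fibration, with $F$ over $\tau=\infty$, and $t,w$ are the usual coordinates on the blow-up along $E\setminus F$. Dividing the equation by $t^2$, we see that $\tZ\setminus F$ is the minimal resolution of the following surface in $\mathbb A^1\times\PP(1,1,2)$, where $g(\tau)=\prod_i(\tau+r_i)$:
\begin{align}
X_J(r)&\colon& w^2+stw&=(\tau+1)s^4+g'(\tau)s^2t^2+g(\tau)t^4,\label{eq:J}\\
X_M(c)&\colon& w^2+ct^2w&=\tau s^4+(c+1)s^3t+\tau^2s^2t^2+\tau st^3+\tau^3t^4,\label{eq:M}\\
X_S(c)&\colon& w^2+ct^2w&=\tau s^4+cs^3t+\tau^2s^2t^2+st^3+\tau^3t^4.\label{eq:S}
\end{align}

\begin{Proposition}\label{prop:J}
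The surface $\tZ(X_J(r),P_*)$ is elliptic. Its fiber over $\tau_0\in k$ has type $\I_j$, where $j$ is the multiplicity of $\tau_0$ as a root of $(\tau+1)g(\tau)$. The unordered triple $\{r_i^2+r_i\}$ is a complete isomorphism invariant.
\end{Proposition}

\begin{proof}
The singular points of the fibers of \eqref{eq:J} are the points $s=w=0$ over the roots of $g$, and the point $t=w=0$ over $\tau=1$. All of them are nodes. At the former, the surface has a point $A_{j-1}$ if the root has multiplicity $j$. At the latter, it is smooth. This gives the fibers.

The lattice $M_E$ is the complement of $E_6$ in $E_8$, so it is $A_2$. We claim that its three pairs of roots have periods $r_1,r_2,r_3$. If $r_i\neq0$, choose $\beta$ with $\beta^2+\beta=g'(r_i)/r_i^2$. The identity $g(r_i+z)=z^3+r_iz^2+g'(r_i)z$ shows that
\[
x=r_i^{-2}s^2+r_it^2,\qquad y=r_i^{-3}s^3+\beta st^2
\]
is an integral section. It gives a root of period $r_i$. If all $r_i$ are non-zero, they are distinct and the claim follows. If $r_1=0\neq r_2=r_3$, then the curve over the point $A_1$ is a root of period $0$, and the claim follows by additivity. If all $r_i$ vanish, then $M_E$ is spanned by $(-2)$-curves.

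By Propositions \ref{prop:on} and \ref{prop:off}, every presentation of $\tZ$ has the form $(X_J(r'),P_*)$. By Lemma \ref{lem:period}, the triples $r'$ that occur are, up to order, exactly the $r+\epsilon$ with $\epsilon\in\FF_2^3$ and $\sum\epsilon_i=0$. These are all triples with sum $0$ and $\{r_i'^2+r_i'\}=\{r_i^2+r_i\}$.
\end{proof}

If no $r_i$ lies in $\FF_2$, the roots $1,r_1,r_2,r_3$ are distinct, so there are four fibers $\I_1$. Otherwise we may assume $r=(0,u,u)$ with $u\notin\FF_2$, or $r=(0,0,0)$. These give $\I_2+2\,\I_1$ and $\I_3+\I_1$. This is No.~$5_{\rm e}$.

\subsection{Case \texorpdfstring{$\III^*$}{III*}}

\begin{Proposition}
The element $c^2+c$ is a complete isomorphism invariant of $\tZ(X_M(c),P_*)$. If $c\notin\FF_2$, all fibers other than $2F$ are smooth. If $c\in\FF_2$, the surface is quasi-elliptic and has one further reducible fiber, of type $\III$.
\end{Proposition}

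\begin{proof}
Here $M_E\cong A_1$, and its roots have period $c$. For $c\neq0$, this follows from the section $x=c^{-2}s^2$, $y=c^{-3}s^3$, and for $c=0$ from the point $A_1$. As before, Lemma \ref{lem:period} shows that the presentations of $\tZ$ are those with parameters $c$ and $c+1$.

The derivative of \eqref{eq:M} with respect to $w$ is $ct^2$. Along $t=0$, the derivative with respect to $t$ is $(c+1)s^3$. So for $c\notin\FF_2$, all fibers over $\mathbb A^1$ are smooth. For $c=0$, the generic fiber is a purely inseparable cover of $\PP^1$, and the last claim follows from Subsection \ref{sub:fibers}.
\end{proof}

This gives Nos.~$6_{\rm e}$ and $6_{\rm q}$.

\subsection{Case \texorpdfstring{$\II^*$}{II*}}
Consider an isomorphism between two pairs $(X,P_*)$ in which $B$ is the curve $\{t=0,\ y^2=x^3\}$. It preserves $B$, its cusp, and $P_*$. In the notation of \eqref{eq:iso}, it follows that
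\begin{equation}\label{eq:pair}
t\mapsto\kappa t,\qquad s\mapsto s+\nu t,\qquad t\text{ divides }\ell,\ q\text{ and }h,
\end{equation}
for some $\kappa\in k^\times$ and $\nu\in k$. This holds in every characteristic.

\begin{Proposition}\label{prop:S}
The element $c^5$ is a complete isomorphism invariant of $\tZ(X_S(c),P_*)$. If $c\neq0$, all fibers other than $2F$ are smooth. If $c=0$, the surface is quasi-elliptic and has no further reducible fiber.
\end{Proposition}

\begin{proof}
The claims about the fibers follow from \eqref{eq:S} as in the previous case. A $(-1)$-curve has degree $1$ on $F$, so it meets only the simple component. By Lemma \ref{lem:exc}(1), it equals $E$. Hence every isomorphism of surfaces comes from an isomorphism of pairs.

Substitute \eqref{eq:pair} into the equation of $X_S(c)$, and compare the result with that of $X_S(c')$. We get
\[
c'=\kappa^3c,\qquad q=\ell^2\in kt^2,\qquad h^2+c't^3h\equiv(\kappa^5+1)st^5\pmod{t^6}.
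\]
If $h$ had positive degree in $s$, then $h^2+c't^3h$ would have degree at least $2$ in $s$. So $h\in kt^3$ and $\kappa^5=1$. Conversely, the maps $t\mapsto\kappa t$ with $\kappa^5=1$ multiply $c$ by all fifth roots of unity.
\end{proof}

This gives Nos.~$7_{\rm e}$ and $7_{\rm q}$.

\subsection{Case \texorpdfstring{$\I_4^*$}{I4*}}

\begin{Proposition}
The pair $(a^2+a,b)$ is a complete isomorphism invariant of $\tZ(X_Q(a,b),P_*)$. If $a\notin\FF_2$, all fibers other than $2F$ are smooth. If $a\in\FF_2$, the surface is quasi-elliptic and has no further reducible fiber.
\end{Proposition}

\begin{proof}
We first show that the pair $(X,P_*)$ determines $(a,b)$. An isomorphism \eqref{eq:pair} preserves the unique non-zero section $x=y=0$, so $q=h=0$. The coefficient of $st$ in $a_2$ then gives $\kappa=1$, so $a$ and $b$ are preserved.

Next, a $(-1)$-curve meets exactly one component of $F$, which is simple. In the notation of Subsection \ref{sub:small}, it defines one of the forms $0,\omega_1,\omega_7,\omega_8$. These represent the four classes of $D_8^\vee/D_8$, so only two of them lie in $\Omega$. By Lemma \ref{lem:exc}(1), $\tZ$ has at most two $(-1)$-curves. Hence it arises from at most two values of $(a,b)$.

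We now exhibit both values. The form $x+s^2+(a+1)st$ vanishes to order $2$ at $P_*$. So on the chart $t=1$, the fibration is given by $\tau=x+s^2+(a+1)s$. Put $w=y/x$ and $v=b/x$. The equation of $X$ becomes $s=w^2+aw+x+v$. Thus the function field is $k(x,w)$, and
\[
\tau=w(w+1)(w+a)(w+a+1)+x(x+a)+v(v+a+1).
\]
Exchanging $x$ and $v$ has the same effect as replacing $a$ by $a+1$. This gives a birational map over $\PP^1$ between the surfaces with parameters $(a,b)$ and $(a+1,b)$. Both are relatively minimal, so it is an isomorphism. This proves the first claim.

The vector field $D$ of the $\Ga$-action satisfies $Dx=0$ and $Ds=a$, so $D\tau=a(a+1)$. For $a\notin\FF_2$, Lemma \ref{lem:base} shows that all fibers over $\mathbb A^1$ are smooth. For $a=0$, the function field is purely inseparable over $k(s,\tau)$, so the surface is quasi-elliptic. Since $F$ has nine components, no other fiber is reducible.
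\end{proof}

This gives Nos.~$8_{\rm e}$ and $8_{\rm q}$.

\subsection{Case \texorpdfstring{$\I_8$}{I8}}
Recall that $\rho+\rho^{-1}=e^2$. The order $m$ of $\zeta\in k^\times$ is odd or infinite.

\begin{Proposition}
The surfaces $\tZ(X_L(e),P_\zeta)$ and $\tZ(X_L(e'),P_{\zeta'})$ are isomorphic if and only if $\zeta'=\zeta^{\pm1}$ and $\rho'\in\rho^{\pm1}\zeta^{\ZZ}$, with independent signs. If $m<\infty$, the surface is elliptic and has exactly one singular fiber besides $mF$. This fiber has type $\III$ if $\rho^m=1$, and type $\II$ otherwise.
\end{Proposition}

\begin{proof}
The lattice $M_E$ has rank $1$. For $e\neq0$, choose $\beta$ with $\beta^2+\beta=e^{-2}$. Then
\[
x=e^{-2}s^2,\qquad y=\beta e^{-2}s^3+e^{-1}st^2
\]
is an integral section. It gives a root of period $\beta/(\beta+1)$. The sum of this element and its inverse is $e^2$, so it equals $\rho^{\pm1}$. For $e=0$, the point $A_1$ gives a root of period $1=\rho$. So $M_E$ is always generated by a root of period $\rho$.

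The only automorphisms of the group $\Gm$ are the identity and inversion. The involution $y\mapsto y+sx$ of $X_L(e)$ exchanges $P_\zeta$ and $P_{\zeta^{-1}}$. The first claim now follows from Lemma \ref{lem:period}.

Let $m<\infty$. The action of $\mu_2$ on $X$ can be written as $[s:\lambda t:x:y]$. The subspace $H^0(\tZ,-mK_{\tZ})$ of $H^0(X,\mathcal O_X(m))$ is stable under this action. So it is spanned by $t^m$ and a second eigenvector $G$. Since the pencil has no fixed component, $t$ does not divide $G$, and so $G$ has weight $0$. On the other hand, $t^m$ has weight $1$ because $m$ is odd. Hence $\mu_2$ acts non-trivially on the base. By Lemma \ref{lem:base}, the surface is elliptic with at most two singular fibers.

On the Jacobian, the fiber $\I_8$ contributes $8$ to the degree $12$ of the discriminant. So there is a second singular fiber, which contributes $4$. It has at most two components, so it has type $\II$ or $\III$. A $(-2)$-curve outside $F$ has class $v+jK$ with $v$ a root of $M_E$, and restricts trivially to $F$. Its existence therefore implies $\rho\in\zeta^{\ZZ}$. Conversely, if $\rho\in\zeta^{\ZZ}$, then we may assume $e=0$ by the first claim, and such a curve exists.
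\end{proof}

For finite $m$, the condition $\rho'\in\rho^{\pm1}\zeta^{\ZZ}$ is equivalent to $\rho'^m+\rho'^{-m}=\rho^m+\rho^{-m}$. This gives Nos.~$9_{\rm e}$ and $9_\infty$.

We have now treated all pairs in Propositions \ref{prop:on} and \ref{prop:off}. Any two rows of Table \ref{tab:two} differ in the index, the type of $F$, the other fibers, or the smoothness of the generic fiber. This proves part (B) of the Main Theorem.\qed

\begin{Remark}
The same computations give the isomorphism classes in the four families of Table \ref{tab:jac}. By the proof of Proposition \ref{prop:small}, the surface $X_L(e)$ determines $e$, and $X_A(a)$ together with one of its three non-zero sections determines $a$. So the invariant of $X_A(a)$ is the set of roots of $T^3+aT^2+T$ up to affine transformations. By the proof of Proposition \ref{prop:J}, the invariant of $X_J(r)$ is the triple of periods $r$ up to order and a common factor. The invariant of $X_Q(1,b)$ is its $j$-invariant $b^{-2}$.
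\end{Remark}

\section{Proof of Main Theorem (C)}\label{sec:odd}

Let $p\neq2$. We use the following results from \cite[Main Theorem and Section 4]{St}.
\begin{enumerate}[label=(\roman*)]
\item The surfaces of finite index $m>1$ with global vector fields are those in the rows of finite index of Table \ref{tab:odd}. All entries of these rows are known, except for the invariants of Nos.~$4$ and $6_{\rm e}$.
\item If $F$ has type $\III^*$, then $X$ is $y^2=x^3+st^3x$ or $y^2=x^3+st^3x+t^6$, and $P$ is any center on $\{t=0\}$. For No.~$6_{\rm e}$, $X$ is $y^2=x^3+s^4x+s^3t^3$, and $P$ is any center on $\{s=0\}$.
\item An elliptic $\tY$ with global vector fields has either two singular fibers, or one singular fiber and $\Aut^0_{\tY}\cong\Ga$. A multiplicative fiber occurs only for $p=3$ and $y^2=x^3+s^2x^2+st^3x+t^6$. It is the fiber $\I_9$ over $t=0$, and $\Aut^0_{\tX}\cong\mu_3$ acts by $[s:\lambda t:x:y]$.
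\item If $p=0$ and $\tX$ has global vector fields, then $\Aut^0_{\tX}\cong\Gm$ acts by $[\lambda^ns:\lambda^{-1}t:x:y]$ with $n>0$, and the curves $\{s=0\}$ and $\{t=0\}$ have equation $y^2=x^3$.
\end{enumerate}

\subsection{Infinite index}

\begin{Proposition}
For $p\neq2$, the Halphen surfaces of infinite index with global vector fields are those of No.~$5_\infty$ in Table \ref{tab:odd}.
\end{Proposition}

\begin{proof}
Let $P$ be an admissible center of infinite order. If $p=0$, then $P$ is fixed by $\Gm$. By (iv), a fixed point other than $Q$ satisfies $x=y=st=0$, so it is not a center.

Hence $p>2$. Then $B^0\not\cong\Ga$, so $\tY$ is elliptic. Let $D\neq0$ be a vector field on $\tY$ that vanishes at $P$. By Lemma \ref{lem:base}, the field $\overline D$ is non-zero and vanishes under every singular fiber. It also vanishes under $P$. A non-zero vector field on $\PP^1$ has at most two zeros, and only one if its $p$-th power is $0$. By (iii), the curve $B$ is therefore singular, hence nodal. So $X$ is the surface in (iii) and $B=\{t=0\}$.

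This curve is fixed pointwise by $\mu_3$, so every $\zeta\in B^0\cong\Gm$ of infinite order is admissible. Since $\zeta$ corresponds to $K_{\tZ}|_F$, the surface $\tZ$ determines $\zeta$ up to inversion. Inversion is realized by $y\mapsto-y$.
\end{proof}

\subsection{The remaining invariants}
Let $p=3$. By (ii) and a rescaling, the surfaces with $F$ of type $\III^*$ have presentations $(X,P_*)$ with
\begin{equation}\label{eq:odd1}
y^2=x^3+st^3x+r^2t^6,\qquad r\in k.
\end{equation}
For No.~$6_{\rm e}$, we exchange $s$ and $t$, substitute $x\mapsto x-st$, and rescale. This gives presentations $(X,P_*)$ with
\begin{equation}\label{eq:odd2}
y^2=x^3+ct^4x+st^5,\qquad c\in k^\times.
\end{equation}

\begin{Proposition}
A complete isomorphism invariant of $\tZ(X,P_*)$ is given by $(r^3-r)^2$ for \eqref{eq:odd1}, and by $c^5$ for \eqref{eq:odd2}. In the first family, the value $0$ gives No.~$2$ and all other values give No.~$4$.
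\end{Proposition}

\begin{proof}
For \eqref{eq:odd1}, we have $M_E\cong A_1$, and the roots have periods $\pm r$. For $r\neq0$, this follows from the section $x=r^{-2}s^2$, $y=r^{-3}s^3-rt^3$, and for $r=0$ from the point $A_1$ on $X$. By Lemma \ref{lem:period}, the parameters $r$ and $r'$ give isomorphic surfaces if and only if $r'\in\pm r+\FF_3$. For $r=0$ there is a second reducible fiber, so this is the unique surface No.~$2$.

For \eqref{eq:odd2}, the curve $E$ is the only $(-1)$-curve, as in Proposition \ref{prop:S}. So an isomorphism has the form \eqref{eq:pair}, with $\ell=h=0$ because $p\neq2$. Comparing coefficients gives
\[
c'=\kappa^4c,\qquad q^3+c't^4q\equiv(1-\kappa^5)st^5\pmod{t^6}.
\]
Considering degrees in $s$, we get $q\in kt^2$ and $\kappa^5=1$. Conversely, the maps $t\mapsto\kappa t$ with $\kappa^5=1$ multiply $c$ by all fifth roots of unity.
\end{proof}

This completes the proof of the Main Theorem.\qed

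\end{document}
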